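\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Prop}{Proposition}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\AL}{\mathrm{AL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Arithmetic lattices in $p$-adic groups of rank one]{The growth of arithmetic lattices in $p$-adic groups of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
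Let $H$ be a simple group of rank one over a $p$-adic field, and measure the
covolume of a lattice by minus its Euler characteristic. We show that $H$ has
$x^{cx}e^{\Oh(x)}$ conjugacy classes of arithmetic lattices of covolume at most
$x$, where $c\geq1$ is rational, and that $c=1$ only in type $A_1$. The proof
rests on a formula which expresses the subgroup growth of a virtually free group
by Betti numbers.
\end{abstract}
\maketitle

Let $s_n(\Gamma)$ be the number of subgroups of index $n$ in a finitely generated
group $\Gamma$. Factorial growth of this sequence is measured by the growth
coefficient
\[
\mu(\Gamma)=\limsup_{n\to\infty}\frac{\log s_n(\Gamma)}{n\log n}.
\]
A Fuchsian group satisfies $\mu=-\chi$, see \cite{LS}. Belolipetsky, Gelander,
Lubotzky and Shalev \cite{BGLS} used a uniform version of this fact to estimate
the number $\AL_H(x)$ of conjugacy classes of arithmetic lattices of covolume at
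most $x$ in $H=\PSL_2(\R)$, and found the limit of $\log\AL_H(x)/(x\log x)$.
Eisenmann \cite{Eis} did the same for $\PSL_2(k)$, where $k$ is a $p$-adic field
not containing $\zeta_p+\zeta_p^{-1}$. In both cases the limit is $1$ if covolume
is measured by $-\chi$. We know of no other type of rank one group for which the
limit has been shown to exist.

Lattices in $p$-adic groups of rank one are virtually free. Schlage-Puchta
\cite{SP} proved that the growth coefficient of a virtually free group is the
value of a rational linear program, and that it can exceed $-\chi$. We treat the
counting problem for all $p$-adic groups of rank one, and find that this excess
changes the answer in every type but one.

Let $k$ be a finite extension of $\Q_p$, and let $\bH$ be an absolutely simple
adjoint $k$-group of $k$-rank one with simply connected cover $\widetilde\bH$.
Let $H$ be any subgroup of $\bH(k)$ containing the image of $\widetilde\bH(k)$.
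We normalize the Haar measure so that a lattice $\Gamma$ has covolume
$\vol(\Gamma)=-\chi(\Gamma)$, and we write $b(\Gamma)=\dim H_1(\Gamma,\Q)$.

\begin{Theo}
\label{thm:Main}
The quotient $(b(\Gamma)-1)/\vol(\Gamma)$ attains a maximum $c=c(H)$ on the set
of arithmetic lattices in $H$. This maximum is rational, and as $x\to\infty$ we
have
\[
\AL_H(x)=x^{cx}e^{\Oh(x)}.
\]
The number of torsion-free classes among these is $x^xe^{\Oh(x)}$.

If $\bH=\PGL_2$, then $c=1$. In all other cases $c>1$, and there are $\delta>0$
and finitely many lattices in $H$, such that all but a proportion
$\Oh(x^{-\delta x})$ of the classes counted by $\AL_H(x)$ are represented by
subgroups of these lattices.
\end{Theo}

Give a maximal compact subgroup of $\PSL_2(k)$ measure $1$, and let $q$ be the
order of the residue field. Then the limit above becomes $q-1$, so Eisenmann's
formula holds for every $k$. For all other types its analogue is false, and
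almost all arithmetic lattices have torsion. We do not determine the numerical
value of $c(H)$ in these cases, and we prove nothing about real groups or about
positive characteristic.

There are three ingredients. The first concerns abstract groups. In \cite{SP} it
is asked when $\mu=-\chi$ holds, and this is decided for doubles of a finite
group along a subgroup of prime order. The general answer is as follows; finite
groups count as virtually cyclic.

\begin{Theo}
\label{thm:Betti}
Let $\Lambda$ be an infinite, finitely generated, virtually free group. Then
\[
\mu(\Lambda)=\max_{(\Lambda:\Delta)<\infty}\frac{b(\Delta)-1}{(\Lambda:\Delta)}
\geq-\chi(\Lambda).
\]
We have $\mu(\Lambda)=-\chi(\Lambda)$ if and only if every non-trivial element of
finite order has a virtually cyclic centralizer.
\end{Theo}

The second ingredient controls the infinitely many maximal lattices. Let $T$ be
the barycentric subdivision of the Bruhat--Tits tree of $\bH$. For a lattice
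$\Gamma$ and a vertex $v$ put
$\Gamma(v,R)=\{\gamma\in\Gamma:d(v,\gamma v)\leq R\}$.

\begin{Theo}
\label{thm:Maximal}
The following hold in $H$.
\begin{enumerate}
\item There are at most $x^{\Oh(\log x)}$ conjugacy classes of maximal arithmetic
lattices of covolume at most $x$.
\item Let $\rho\geq0$ and $\epsilon>0$. Apart from finitely many conjugacy
classes, every maximal arithmetic lattice $\Lambda$ satisfies
$\Lambda(v,\rho)=\{1\}$ for all but a proportion $\epsilon$ of the vertices $v$
of $\Lambda\backslash T$.
\item If $\Gamma$ is a fixed lattice, then a subgroup of index $n\geq2$ in
$\Gamma$ is conjugate in $H$ to at most $n^{\Oh(1)}$ subgroups of $\Gamma$.
\end{enumerate}
\end{Theo}

For real groups, bounds of the first kind come from volume formulae
\cite{Bel,BGLS}, and $p$-adic $\PGL_2$ was treated by Eisenmann. Our proof uses no
volume formula. It relies on Breuillard's height gap theorem \cite{Bre}; the idea
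of bounding the degree of the trace field by this theorem is taken from the work
of Fr\k{a}czyk, Hurtado and Raimbault on the real analogue of the second
statement, see \cite{FHR}.

The last ingredient shows that the criterion of Theorem~\ref{thm:Betti} is
violated by an arithmetic group.

\begin{Prop}
\label{prop:Exist}
If $\bH\neq\PGL_2$, then some arithmetic lattice in $H$ contains a non-trivial
element of finite order whose centralizer in that lattice is not virtually
cyclic.
\end{Prop}

Lubotzky and Nikolov \cite{LN} speculated that in real hyperbolic groups $\mu$
might be proportional to the covolume. By Theorem~\ref{thm:Betti} and
Proposition~\ref{prop:Exist}, the $p$-adic form of this statement is true for
$\PGL_2$ and for no other $\bH$.

\section{First reductions}

We use the theory of groups acting on trees as presented in \cite{Serre}. Suppose
that a group $\Delta$ acts on a tree without inversions, with finite stabilizers,
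and with a finite quotient graph $(V,E)$. Then $b(\Delta)=|E|-|V|+1$, the group
$\Delta$ maps onto a free group of this rank, and
\[
-\chi(\Delta)=\sum_{e\in E}\frac1{|\Delta_e|}-\sum_{v\in V}\frac1{|\Delta_v|}.
\]
Moreover, $\chi(\Delta)\geq0$ holds exactly when $\Delta$ is virtually cyclic.

\begin{Lem}
\label{Lem:Count}
Let $\Lambda$ act without inversions on a tree $X$, and suppose that all
valencies and all orders of vertex stabilizers are at most $M$. Let $N\geq1$. The
number of subgroups $\Delta$ with $b(\Delta)\leq b$, for which
$\Delta\backslash X$ has at most $N$ edges, is at most $C^NN^b$, where $C$ depends
on $M$ only.
\end{Lem}
\begin{proof}
Fix a vertex $o$. Lift a maximal tree of $\Delta\backslash X$ to a subtree $Y_0$
containing $o$. Lift each of the remaining $b(\Delta)$ edges to an edge with one
end in $Y_0$, and call the resulting tree $Y$. For each vertex $u$ of
$Y\setminus Y_0$ choose $g_u\in\Delta$ with $g_uu\in Y_0$. Then $\Delta$ is
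generated by the $g_u$ and by the groups $\Delta_v$, $v\in Y_0$.

A subtree containing $o$ with $j$ edges is traced out by a walk of length $2j$.
Hence there are $e^{\Oh(N)}$ choices for $Y$, $Y_0$ and the subgroups
$\Delta_v\leq\Lambda_v$. Each $g_u$ can be chosen in at most $M(N+1)$ ways, and
there are at most $\min(b,N)$ of these elements.
\end{proof}

We recall some properties of $H$, see \cite{Tits2,Mar}. Along a geodesic in $T$,
vertices of valency $2$ alternate with vertices of valency at least $3$. The
group $\bH(k)$ acts on $T$ faithfully, properly, cocompactly and without
inversions, and $H$ is open and of finite index in it. As $k$ has characteristic
$0$, there is a torsion-free compact open subgroup. We can therefore fix $M$
bounding both the valencies of $T$ and the orders of the finite subgroups of $H$.

Let $\Gamma$ be a lattice and $\sigma$ a vertex or an edge. The sum of
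$1/|\Gamma_\tau|$ over $\tau\in\Gamma\backslash H\sigma$ is the ratio of the Haar
measures of $\Gamma\backslash H$ and $H_\sigma$. It follows that
$\Gamma\backslash T$ is finite, that $-\chi$ is indeed proportional to the
covolume, and that the numbers of vertices and of edges of $\Gamma\backslash T$
lie between two positive multiples of $\vol(\Gamma)$. In particular covolumes are
bounded away from $0$, so every lattice lies in a maximal one. Implied constants
may always depend on $H$.

\begin{proof}[Deduction of Theorem~\ref{thm:Main}]
Let $\Delta$ have index $n$ in a lattice $\Lambda$. The graph $\Delta\backslash T$
has at least $n/|\Lambda_v|$ vertices above a vertex $v$ of $\Lambda\backslash T$,
and at most $n$ edges above each edge. Theorem~\ref{thm:Betti} therefore gives
\[
\vol(\Lambda)\leq\mu(\Lambda)\leq\vol(\Lambda)+
\#\{e\in E(\Lambda\backslash T):\Lambda_e\neq1\}.
\]
By Theorem~\ref{thm:Maximal}(2) with $\rho=0$, the ratio
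$\mu(\Lambda)/\vol(\Lambda)$ tends to $1$ as $\Lambda$ runs through the classes of
maximal arithmetic lattices. Being at least $1$, it attains a maximum $c$. By
Theorem~\ref{thm:Betti}, $c$ is also the maximum of $(b(\Gamma)-1)/\vol(\Gamma)$
over all arithmetic lattices, and so it is rational.

An arithmetic lattice $\Delta$ of covolume at most $x$ has $b(\Delta)\leq cx+1$,
and $\Delta\backslash T$ has $\Oh(x)$ edges. Up to conjugacy it lies in one of
$x^{\Oh(\log x)}$ maximal lattices. Since the constant in Lemma~\ref{Lem:Count}
is the same for all of these, we get $\AL_H(x)\leq x^{cx}e^{\Oh(x)}$.

Now let $\Gamma$ attain the maximum, and put $n=\lfloor x/\vol(\Gamma)\rfloor$. A
free group of rank $b\geq1$ has at least $n!^{b-1}$ subgroups of index $n$, as one
sees by letting the first generator act as an $n$-cycle. Hence $\Gamma$ has at
least $n!^{b(\Gamma)-1}=x^{cx}e^{\Oh(x)}$ subgroups of index $n$. By
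Theorem~\ref{thm:Maximal}(3), passing to conjugacy classes in $H$ costs only a
polynomial factor. This proves the formula for $\AL_H(x)$. A torsion-free lattice
is free and satisfies $b-1=\vol$, so the same two arguments count the
torsion-free classes.

In $\PGL_2(k)$ a non-trivial element of finite order is semisimple, and its
centralizer is virtually abelian. Its centralizer in a lattice is therefore
virtually cyclic, and Theorem~\ref{thm:Betti} gives $c=1$. For all other $\bH$,
Proposition~\ref{prop:Exist} and Theorem~\ref{thm:Betti} give $c>1$. Then only
finitely many classes of maximal arithmetic lattices satisfy $\mu=c\vol$, and the
others satisfy $\mu\leq c'\vol$ for some fixed $c'<c$. The subgroups of the latter
contribute at most $x^{c'x}e^{\Oh(x)}$ classes, which proves the last claim.
\end{proof}

\section{Proof of Theorem~\ref{thm:Betti}}

Let $\Lambda$ act on a tree $X$ without inversions, with finite stabilizers and
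finite quotient $(V,E)$. For a finite $\Lambda$-set $\Omega$ define
\[
\varepsilon(\Omega)=\sum_{e\in E}|\Lambda_e\backslash\Omega|
-\sum_{v\in V}|\Lambda_v\backslash\Omega|.
\]
This function is additive on disjoint unions. For $\Omega=\Lambda/\Delta$ the two
sums count the edges and the vertices of $\Delta\backslash X$, so
$\varepsilon(\Lambda/\Delta)=b(\Delta)-1$.

As in \cite{SP}, describe $\Omega$ by the multiplicities of the transitive
$\Lambda_v$-sets in it, for all $v\in V$. A family of $\Lambda_v$-sets comes from
a $\Lambda$-set if and only if, for every edge, the two restrictions to the edge
group are isomorphic. These are homogeneous linear equations in the
multiplicities, and $\varepsilon(\Omega)$ and $|\Omega|$ are linear forms, all with
integral coefficients. Imposing $|\Omega|=1$ on the non-negative real solutions
gives a rational polytope, and $\varepsilon$ is maximal at one of its vertices.
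Clearing denominators we find a $\Lambda$-set which maximizes
$\varepsilon(\Omega)/|\Omega|$. By additivity one of its orbits does so as well.
Thus the maximum in the theorem exists; call it $\beta$. A free subgroup of finite
index shows that $\beta\geq-\chi(\Lambda)\geq0$.

Lemma~\ref{Lem:Count} with $N=n|E|$ and $b=\beta n+1$ yields
$s_n(\Lambda)\leq n^{\beta n}e^{\Oh(n)}$. If $\Delta$ attains the maximum and has
index $j$, then its free quotient gives $s_{jn}(\Lambda)\geq n!^{\beta j}$. Hence
$\mu(\Lambda)=\beta$.

For the second assertion we need a special case of a formula of Brown
\cite{Brown}. We write $\Omega^g$ for the set of fixed points of $g$.

\begin{Lem}
\label{Lem:Brown}
We have $\varepsilon(\Omega)=-\sum_g\chi(C_\Lambda(g))\,|\Omega^g|$, where $g$ runs
over the conjugacy classes of elements of finite order.
\end{Lem}
\begin{proof}
Consider the pairs $(\sigma,g)$, where $\sigma$ is a vertex or an edge of $X$ and
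$g\in\Lambda_\sigma$. They form finitely many $\Lambda$-orbits. Applying the
Cauchy--Frobenius lemma to each term of $\varepsilon(\Omega)$ we obtain
\[
\varepsilon(\Omega)=-\sum_{(\sigma,g)}(-1)^{\dim\sigma}
\frac{|\Omega^g|}{|C_{\Lambda_\sigma}(g)|},
\]
the sum being over these orbits. The orbits belonging to the class of $g$
correspond to the orbits of $C_\Lambda(g)$ on the fixed tree of $g$. Their
contribution is therefore $-\chi(C_\Lambda(g))|\Omega^g|$.
\end{proof}

If all non-trivial elements of finite order have virtually cyclic centralizers,
the lemma gives $\varepsilon(\Omega)\leq-\chi(\Lambda)|\Omega|$ for every $\Omega$,
and so $\mu(\Lambda)=-\chi(\Lambda)$.

Conversely, suppose that $g\neq1$ has finite order and that $C_\Lambda(g)$ is not
virtually cyclic. Replacing $g$ by a power, we may assume that its order is prime.
Let $\mathcal C$ be the set of conjugates of $\langle g\rangle$. Let $a$ be a
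common multiple of the orders of the vertex groups, and $n$ a large multiple of
$a$. For $v\in V$ form a $\Lambda_v$-set as follows. For each $\Lambda_v$-class of
subgroups $C\in\mathcal C$ contained in $\Lambda_v$ take
$a/(N_{\Lambda_v}(C):C)$ copies of $\Lambda_v/C$. The number of points obtained is
a multiple of $a$, so we can add regular orbits until there are $n$ points.

On this set a subgroup of $\Lambda_v$ has $n$ fixed points if it is trivial, $a$
fixed points if it lies in $\mathcal C$, and none otherwise. An action of a finite
group is determined by the numbers of fixed points of its subgroups. Hence the
restrictions to the edge groups agree, and we obtain a $\Lambda$-set $\Omega$. The
only non-trivial elements of finite order with fixed points in $\Omega$ are the
generators of the groups in $\mathcal C$. Their centralizers are conjugate to
$C_\Lambda(g)$ and have negative Euler characteristic. Lemma~\ref{Lem:Brown} now
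gives $\varepsilon(\Omega)>-\chi(\Lambda)n$, whence $\mu(\Lambda)>-\chi(\Lambda)$.
This proves Theorem~\ref{thm:Betti}.

\section{Proof of Theorem~\ref{thm:Maximal}}

The plan is to show that a maximal arithmetic lattice is almost determined by a
bounded number of elements of small displacement. Let $\mathbf R$ be the
restriction of scalars of $\bH$ from $k$ to $\Q_p$, so that
$\mathbf R(\Q_p)=\bH(k)$. We call a subgroup of $H$ \emph{dense} if it is Zariski
dense in $\mathbf R$.

\begin{Lem}
\label{Lem:Thin}
There is an integer $r$, depending only on $H$, such that every finitely generated
subgroup $L$ of a lattice either is dense, or leaves invariant a non-empty subtree
of $T$ which contains no ball of radius $r$.
\end{Lem}
\begin{proof}
A virtually cyclic group preserves a vertex or a line. So suppose that $L$ is
neither dense nor virtually cyclic. Then $L$ contains a non-abelian free group and
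fixes no end of $T$. Let $\mathbf M$ be the identity component of its Zariski
closure in $\mathbf R$. By \cite{BT}, the normalizer of a non-trivial unipotent
$\Q_p$-subgroup lies in a proper parabolic $\Q_p$-subgroup, and the latter fixes
an end. Hence $\mathbf M$ is reductive.

Its derived group $\mathbf S$ is a proper semisimple subgroup of $\mathbf R$. The
group $S=\mathbf S(\Q_p)$ contains the commutator subgroup of
$L\cap\mathbf M(\Q_p)$, and so it contains hyperbolic elements. It therefore has a
unique minimal invariant subtree $T_S$. As $L$ normalizes $S$, it preserves $T_S$.
As $S$ is compactly generated, $S\backslash T_S$ is finite.

If $T_S=T$, then $S$ is cocompact in $\mathbf R(\Q_p)$. Both groups are
unimodular, so $S$ has finite covolume. But a closed subgroup of finite covolume
is Zariski dense by the Borel density theorem \cite[II.4]{Mar}. Thus $T_S\neq T$.
The distance to the complement of $T_S$ is $S$-invariant, and so it is bounded.

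This bound depends only on the conjugacy class of $\mathbf S$, and there are
finitely many such classes. Indeed, the semisimple subalgebras of the Lie algebra
of $\mathbf R$ form finitely many orbits over $\overline\Q_p$ \cite{Rich}, and the
$\Q_p$-points of each orbit form finitely many orbits under $\mathbf R(\Q_p)$
\cite{BS}.
\end{proof}

We enlarge $r$ so that $r\geq2$ and the pointwise stabilizer of every ball of
radius $r$ is torsion-free. A subtree containing no such ball is called
\emph{thin}. Thus geodesics are thin, and so is the fixed tree of every
non-trivial element of finite order.

Let a group $L$ preserve a subtree $T'$. For a vertex $u\notin T'$ let $T_u$ be the
set of vertices whose geodesic to $T'$ contains $u$. Since $L$ permutes these
geodesics and preserves the distance to $T'$, we have:
\begin{equation}
\label{eq:Branch}
\text{if $\gamma\in L$ and $\gamma T_u\cap T_u\neq\emptyset$, then $\gamma$ fixes
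the geodesic from $u$ to $T'$.}
\end{equation}

Let $\h$ be the Lie algebra of $\bH$, regard $\bH$ as a subgroup of $\GL(\h)$, and
put $\A=\End_k(\h)$ and $m=\dim_{\Q_p}\A$. A \emph{frame} is a tuple
$(\gamma_1,\ldots,\gamma_m)$ of elements of $H$ which form a $\Q_p$-basis of $\A$,
and in which $\gamma_1$ is hyperbolic. A frame has trivial centralizer in $H$. It
generates a Zariski dense subgroup of $\bH$, because the Lie algebra of the Zariski
closure is non-zero and invariant under $\A$.

\begin{Lem}
\label{Lem:Frame}
Let $\Gamma$ be a lattice and $o$ a vertex. If $\Gamma(o,R)$ generates a dense
subgroup, then $\Gamma(o,mR)$ contains a frame. The hypothesis is satisfied for
some $R=\Oh(\log(2+\vol\Gamma))$, uniformly in $\Gamma$ and $o$.
\end{Lem}
\begin{proof}
A dense subgroup has the same $\Q_p$-span in $\A$ as $\bH(k)$. This span is an
algebra and contains the $k$-space $\mathrm{ad}\,\h$, which acts absolutely
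irreducibly. By Burnside's theorem it equals $\A$. Put $\Sigma=\Gamma(o,R)$. The
spans of $\Sigma,\Sigma^2,\ldots$ increase strictly until they reach $\A$, so
$\Sigma^m$ spans $\A$. Since $\langle\Sigma\rangle$ fixes no vertex, $\Sigma^2$
contains a hyperbolic element \cite[I.6.5]{Serre}. This gives the frame.

Now let $R=2r+4j$, and suppose that $L=\langle\Gamma(o,R)\rangle$ is not dense.
Let $T'$ be a thin $L$-invariant subtree, and choose $u\notin T'$ with
$d(o,u)\leq r$. The set $T_u$ has at least $2^j$ vertices at distance $2j$ from
$u$. An element of $\Gamma$ which maps one of these to another lies in
$\Gamma(o,R)$, so it fixes $u$ by (\ref{eq:Branch}). Hence each $\Gamma$-orbit
contains at most $M$ of them, and $2^j=\Oh(\vol\Gamma)$.
\end{proof}

We now turn to arithmetic lattices, which arise as follows. Let $F$ be a totally
real number field embedded densely in $k$, and let $w_0$ be the corresponding
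place. Let $\oo$ be the ring of elements of $F$ which are integral at all finite
places other than $w_0$. Let $\g\subset\h$ be an $F$-form whose Killing form is
negative definite at every real place, and let $\bG$ be the corresponding $F$-form
of $\bH$. A subgroup $\Lambda$ of $H$ is an arithmetic lattice if, for some such
data, it is commensurable with the stabilizer in $H$ of an $\oo$-lattice in $\g$.

Since $\bG$ is adjoint we have $\Lambda\subset\bG(F)$, see \cite[1.2]{BP}. The
eigenvalues of an element of $\Lambda$ have absolute value $1$ at all places not
above $w_0$, including the infinite ones, and its trace lies in $\oo$. At $w_0$ we
use that every eigenvalue $\lambda\in\overline k$ of an element $\gamma\in H$
satisfies
\begin{equation}
\label{eq:Eigen}
|\lambda|\leq e^{\Oh(d(o,\gamma o))}\qquad\text{for every vertex $o$.}
\end{equation}
To see this, move $o$ into a fixed finite set by conjugation. Then $\gamma^j$ is a
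product of $\Oh(1+j\,d(o,\gamma o))$ elements of a fixed compact set, and we let
$j\to\infty$.

\begin{Lem}
\label{Lem:Arith}
For $R\geq1$ there are at most $e^{\Oh(R^2)}$ conjugacy classes of maximal
arithmetic lattices $\Lambda$ such that $\Lambda(o,R)$ contains a frame for some
vertex $o$.
\end{Lem}
\begin{proof}
Let $(\gamma_1,\ldots,\gamma_m)$ be such a frame. We bound first the degree $D$ of
$F$, then the number of frames, and finally the number of lattices containing a
given frame.

Breuillard \cite[Corollary 1.7]{Bre} proved that there are $N_1$ and
$\epsilon_1>0$, depending only on $N$, with the following property. If a finite
set $\Sigma\subset\GL_N(\overline\Q)$ contains $1$ and generates a group which is
not virtually solvable, then some element of $\Sigma^{N_1}$ has an eigenvalue of
absolute logarithmic height greater than $\epsilon_1$. We apply this to
$\{1,\gamma_1,\ldots,\gamma_m\}$. Only the places above $w_0$ contribute to the
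height, and their total weight is $[k:\Q_p]/D$. So (\ref{eq:Eigen}) gives
$\epsilon_1=\Oh(R/D)$, that is, $D=\Oh(R)$.

Let $t$ be the trace of a product of at most three of the $\gamma_i$, and consider
the characteristic polynomial of $t\in F$ over $\Q$. Its complex roots are bounded
by $\dim\h$. Its $\ell$-adic roots are integral for $\ell\neq p$. At most
$[k:\Q_p]$ of its $p$-adic roots are not integral, and these have absolute value
$e^{\Oh(R)}$. Hence its coefficients have numerators and denominators at most
$e^{\Oh(R)}$, and there are $e^{\Oh(R^2)}$ possibilities for $t\in k$. The same
bound holds for the collection of all these traces.

Suppose that two frames $(\gamma_i)$ and $(\gamma_i')$ have the same collection of
traces. The form $\mathrm{Tr}_{k/\Q_p}\tr(ab)$ on $\A$ is non-degenerate, so the
two bases have the same structure constants. Thus $\gamma_i\mapsto\gamma_i'$
extends to a $\Q_p$-algebra automorphism of $\A$. It preserves $\tr$, hence fixes
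the centre, and so it is $k$-linear. Passing to Zariski closures we see that it
induces a $k$-automorphism of $\bH$. Since $H$ has finite index in the group of
these automorphisms, there are $e^{\Oh(R^2)}$ frames up to conjugacy in $H$.

Now fix the frame, and let $F_0\subset F$ be the field generated by the traces of
the group $\langle\gamma_1,\ldots,\gamma_m\rangle$. These traces span $k$ over
$\Q_p$, so $F_0$ is dense in $k$. The powers of $\gamma_1$ are unbounded, so
$\gamma_1$ has an eigenvalue which is not integral at $w_0$, and the same is then
true of some $\tr\gamma_1^j\in F_0\cap\oo$. Hence $w_0$ is the only place of $F$
above its restriction to $F_0$. Its local degree is $1$, and therefore $F=F_0$.
Thus the frame determines $F$ and $\oo$.

Choose a $k$-basis $(\gamma_i)_{i\in I}$ of $\A$ within the frame; it is also an
$F$-basis of $\End_F(\g)$. Let $B$ be its $\oo$-span, and $B^*$ the dual of $B$
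with respect to $\tr(ab)$. The $\oo$-span $\oo[\Lambda]$ of $\Lambda$ satisfies
\[
B\subset\oo[\Lambda]\subset B^*.
\]
Put $\mathfrak d=\det(\tr\gamma_i\gamma_j)_{i,j\in I}$. With normalized absolute
values, the product formula gives
\[
(B^*:B)=(\oo:\mathfrak d\oo)=\|\mathfrak d\|_{w_0}\prod_{w\mid\infty}\|\mathfrak d\|_w
\leq e^{\Oh(R+D)}=e^{\Oh(R)}.
\]
A group of order $n$ has at most $n^{\log_2n}$ subgroups, so there are
$e^{\Oh(R^2)}$ possibilities for $\oo[\Lambda]$. This ring is an order, so it
stabilizes an $\oo$-lattice in $\g$. Consequently $H\cap\oo[\Lambda]^\times$ is an
arithmetic lattice containing $\Lambda$. By maximality it equals $\Lambda$, and the
order determines the lattice.
\end{proof}

Statement (1) of the theorem follows from Lemmas~\ref{Lem:Frame} and
\ref{Lem:Arith}.

For (3), let $\Delta$ have index $n$ in $\Gamma$. Fix a vertex $o$ and
representatives $u_1,\ldots,u_s$ of the vertices of $\Delta\backslash T$, where
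$s=\Oh(n)$. By Lemma~\ref{Lem:Frame} there is $R=\Oh(\log n)$ such that we can fix
a frame in each $\Delta(u_i,R)$. Suppose that $g\Delta g^{-1}\leq\Gamma$.
Multiplying $g$ on the right by an element of $\Delta$, we may assume that $gu_i=o$
for some $i$. Then $g$ conjugates the $i$-th frame into $\Gamma(o,R)$, a set with
$n^{\Oh(1)}$ elements. As $g$ is determined by its effect on a frame, (3) follows.

It remains to prove (2). Consider the non-backtracking random walk
$v_0,v_1,\ldots$ on $T$, started from a given directed edge. Whatever its past,
the walk stays in a given thin subtree during the next $j$ steps with probability
at most $\eta_j$, where $\eta_j\to0$ depends only on $H$ and $j$. Indeed, the ball
of radius $r$ around a vertex $r+1$ steps ahead lies entirely ahead of the walk,
and contains a vertex outside the subtree. So the walk leaves within $2r+1$ steps
with probability at least $M^{-2r-1}$.

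We may take $\rho$ to be an integer. Let $j\geq2$, and put $n=3j+\rho$ and
$R=2n+\rho$. By Lemmas~\ref{Lem:Frame} and \ref{Lem:Arith}, after discarding
finitely many classes we may assume that no set $\Lambda(o,R)$ generates a dense
subgroup. Then $L=\langle\Lambda(v_0,R)\rangle$ preserves a thin subtree $T'$, which
we choose depending on $v_0$ only.

Suppose that $\Lambda(v_n,\rho)$ contains an element $g\neq1$; note that $g\in L$.
Along the geodesic $v_0,\ldots,v_n$ the distance to $T'$ is minimal on an interval
$v_a,\ldots,v_{a'}$, and the minimum is $0$ if $a<a'$. There are three cases.
\begin{itemize}
\item If $a\geq j$, then $v_0,\ldots,v_j$ lie on the geodesic from $v_0$ to $T'$.
\item If $a<j$ and $a'>2j$, then $v_j,\ldots,v_{2j}$ lie in $T'$.
\item If $a'\leq2j$, put $u=v_{3j}$. Both $v_n$ and $gv_n$ lie in $T_u$, so by
(\ref{eq:Branch}) the element $g$ fixes $v_{2j},\ldots,v_{3j}$.
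\end{itemize}
In the last case $g$ is one of fewer than $M$ non-trivial elements fixing $v_{2j}$,
and its fixed tree is thin. Hence $\Lambda(v_n,\rho)\neq\{1\}$ has probability at
most $\eta_{j-1}+M\eta_j$, for every initial edge.

As a Markov chain on directed edges the walk is doubly stochastic and
$\Lambda$-invariant. The weights $1/|\Lambda_e|$ on the directed edges of
$\Lambda\backslash T$ are therefore stationary. We average over the initial edge
with these weights, which lie between $1/M$ and $1$. It follows that the
proportion of vertices $v$ of $\Lambda\backslash T$ with
$\Lambda(v,\rho)\neq\{1\}$ is at most $M^2(\eta_{j-1}+M\eta_j)$. For large $j$ this
is less than $\epsilon$, and Theorem~\ref{thm:Maximal} is proved.

\section{Proof of Proposition~\ref{prop:Exist}}

We first find a suitable element of $H$, and then construct a lattice around it.

\begin{Lem}
\label{Lem:Local}
If $\bH\neq\PGL_2$, then $H$ contains an element $\theta\neq1$ of finite order
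which centralizes an isotropic semisimple $k$-subgroup of $\bH$.
\end{Lem}
\begin{proof}
It suffices to find a non-central element of this kind in $\widetilde\bH(k)$. Let
$q$ be the order of the residue field, $Q$ the quaternion division algebra over
$k$ with its standard involution, and $k'\subset Q$ the unramified quadratic
extension. Let $\omega\in k'$ be a root of unity of order $q+1$; it has norm $1$ and
does not lie in $k$. By the classification \cite{Tits1,Tits2}, $\widetilde\bH$ is
one of the following groups, all forms having Witt index $1$.

(a) $\SL_2(\mathcal D)$, where $\mathcal D$ is a central division algebra of degree
$d$. By assumption $d>1$. An unramified maximal subfield of $\mathcal D$ contains a
root of unity $\zeta$ of order $(q^d-1)/(q-1)$. It has norm $1$ and does not lie in
$k$. The matrix $\mathrm{diag}(\zeta,\zeta)$ centralizes the subgroup $\SL_2$.

(b) $\SU(f)$, where $f$ is hermitian of dimension $3$ or $4$ over a quadratic
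extension, or of dimension $3$ over $Q$. Take the element acting as $-1$ on a
hyperbolic plane and as $1$ on its orthogonal complement. It centralizes the
special unitary group of the plane.

(c) $\SU(f)$, where $f$ is the hyperbolic hermitian plane over $Q$. This group
contains the unitary group of the hyperbolic hermitian plane $f'$ over $k'$. The
scalar $\omega$ in the latter group centralizes $\SU(f')\cong\SL_2$.

(d) $\mathrm{Spin}(f)$, where $f$ is skew-hermitian of dimension $4$ or $5$ over
$Q$. The spin group of a hyperbolic plane in $f$ is $\SL_2\times\SL_1(Q)$, and we
take $\omega$ in the second factor.
\end{proof}

We need the following theorem of Moret-Bailly \cite{MB}. Let $Z$ be a smooth,
geometrically irreducible variety over a number field $K$. Let $\mathcal S$ be a
finite set of places, and for $w\in\mathcal S$ let $U_w\subset Z(K_w)$ be open and
non-empty. Then there are a finite extension $F/K$, in which all places of
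$\mathcal S$ split completely, and a point of $Z(F)$ which lies in $U_w$ at every
place above each $w\in\mathcal S$.

Put $N=\dim\h$. After a choice of basis, $(\h,\theta)$ is a $k$-point of the affine
space of pairs consisting of a bilinear product and an endomorphism of an
$N$-dimensional space. Let $Z$ be its orbit under $\GL_N$. This variety is smooth,
geometrically irreducible, and defined over $k$.

Over $\overline k$ there is a Chevalley basis in which $\theta$ is a diagonal matrix
$t$ whose entries are powers of a root of unity $\zeta$. So $Z$ is also defined
over $\Q(\zeta)$. The automorphism $\zeta\mapsto\zeta^{-1}$ replaces $t$ by
$t^{-1}$, which is conjugate to $t$ under the Chevalley involution. Hence the field
of definition of $Z$ is a totally real number field $K_0\subset k$. By weak
approximation and Krasner's lemma, $K_0$ has a totally real finite extension
$K\subset k$ which is dense in $k$.

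Let $\mathcal S$ consist of the real places of $K$ and the place defined by $k$. At
the latter let $U_w$ be the $\GL_N(k)$-orbit of $(\h,\theta)$, which is open
because the orbit map is smooth. At a real place let $U_w$ be the set of points
with negative definite Killing form. This set is open. It is non-empty, since every
Galois conjugate of $t$ has finite order and so preserves the compact real form
attached to the Chevalley basis.

Moret-Bailly's theorem now gives a totally real field $F$, dense in $k$, and a
$\theta$-invariant $F$-form $\g$ of $\h$ which is compact at all real places.
Choose a $\theta$-invariant $\oo$-lattice in $\g$, and let $\Gamma$ be its
stabilizer in $H$. Then $\Gamma$ is an arithmetic lattice containing $\theta$.

Let $\mathbf C$ be the identity component of the centralizer of $\theta$ in $\bG$.
It is reductive and compact at the real places, hence anisotropic over $F$. By the
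compactness criterion for $S$-arithmetic groups \cite[I.3.2]{Mar}, the group
$\Gamma\cap\mathbf C(k)$ is a cocompact lattice in $\mathbf C(k)$. By
Lemma~\ref{Lem:Local} the group $\mathbf C(k)$ is not amenable. Therefore
$C_\Gamma(\theta)$ is not virtually cyclic, and the proposition is proved.

\section{Two examples}

Lemma~\ref{Lem:Brown} often makes the linear program unnecessary. Take the graph
of groups from \cite[Proposition 3]{SP}. It is a triangle with vertex groups $S_3$,
$S_3$ and $D_{10}$, in which the two symmetric groups are joined along $C_3$, and
each of them is joined to $D_{10}$ along $C_2$. In its fundamental group $\Lambda$
all subgroups of a given prime order $\ell$ are conjugate. If such a subgroup has
$f_\ell$ fixed points on a set $\Omega$ of size $n$, then
\begin{align*}
\varepsilon(\Omega)&=\frac{n+2f_3}3+2\cdot\frac{n+f_2}2
-2\cdot\frac{n+3f_2+2f_3}6-\frac{n+5f_2+4f_5}{10}\\
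&=\frac9{10}n-\frac12f_2-\frac25f_5.
\end{align*}
Hence $\mu(\Lambda)=\frac9{10}=-\chi(\Lambda)$. This corrects the value $\frac32$
in the arXiv version of \cite{SP}, where the linear form miscounts the orbits of
the edge groups.

For a lattice with $\mu>-\chi$, let $\bH$ be the special orthogonal group of
$x_1^2+\cdots+x_5^2$ over $\Q_2$. This form is isotropic and has an anisotropic
subform of dimension $4$, so $\bH$ has rank one. The group
$\Gamma=\mathrm{SO}_5(\Z[\frac12])$ is an arithmetic lattice in $H=\bH(\Q_2)$. Let
$\theta$ be the negative of the matrix which interchanges the first two
coordinates. Its $(-1)$-eigenspace carries the form $2y^2+x_3^2+x_4^2+x_5^2$, which
is isotropic over $\Q_2$ because its discriminant is not a square. Thus
$C_\Gamma(\theta)$ contains a lattice in a non-compact semisimple group, and
Theorem~\ref{thm:Betti} gives $\mu(\Gamma)>\vol(\Gamma)$. By the lower bound in the
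proof of Theorem~\ref{thm:Main}, the subgroups of this one lattice already
outnumber all torsion-free arithmetic lattices in $H$ by a factor $x^{\delta x}$,
for some $\delta>0$ and all large $x$.

\end{document}
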